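\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
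\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grade}{grade}

\begin{document}

\title{Venjakob's splitting question for Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venjakob asked whether every finitely generated module over an Auslander regular ring is, modulo pseudo-null modules, the direct sum of its torsion submodule and its torsion-free quotient. A finite dimensional counterexample was found recently. We answer the question for the rings which motivated it, the Iwasawa algebras $\Zp[[G]]$ of compact $p$-adic Lie groups without elements of order $p$. The answer is positive if and only if the Lie algebra of $G$ is abelian, the non-abelian Lie algebra of dimension two, its product with a line, the Heisenberg algebra of dimension three, or a non-split form of the oscillator algebra of dimension four. These are also exactly the cases in which pseudo-null modules are closed under essential extensions. In particular, the answer is negative whenever the Lie algebra is not solvable, for instance for $\mathfrak{gl}_2$. The main tool is a Mackey type theorem for modules induced from a procyclic subgroup.
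\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Iwasawa algebra} of a compact $p$-adic Lie group $G$ is the completed group ring $\La=\La(G)=\Zp[[G]]$. Class groups and Selmer groups in a tower of number fields with Galois group $G$ give rise to finitely generated $\La$-modules. Venjakob \cite{V} proved that $\La$ is Auslander regular when $G$ has no element of order $p$. He used this to define \emph{pseudo-null} modules as the modules of grade at least two. They form a Serre subcategory, and we write $q$ for the functor to the quotient category.

For $G=\Zp^d$ the structure theory in this quotient has two halves \cite[VII, \S4.4]{Bo}. The first says that a module $M$ is the direct sum of its torsion submodule $tM$ and of $M/tM$. The second says that a torsion module is a direct sum of cyclic modules. Coates, Schneider and Sujatha \cite{CSS} extended the second half to all $p$-valued groups and related it to the work of Chamarie \cite{Cham} on maximal orders. The first half is the subject of the following question.

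\begin{question}[{\cite[Question 3.17]{V}}]\label{q}
Let $\La$ be an Auslander regular ring. Does the sequence
\begin{equation}\label{tors}
0\to q(tM)\to q(M)\to q(M/tM)\to0
\end{equation}
split for every finitely generated $\La$-module $M$?
\end{question}

Bauwens, Hanihara, Marczinzik, Plogmann and Thomm \cite[Section 7]{BHMPT} phrased this as the splitting of a torsion pair. They gave a positive answer for cospherical finite dimensional algebras, and a negative answer for a Nakayama algebra with four simple modules. Their example does not decide the question for any Iwasawa algebra. In this article we decide it for every Auslander regular Iwasawa algebra $\Zp[[G]]$ and every prime $p$.

\begin{definition}
We say that $G$ has the \emph{splitting property} if \eqref{tors} splits for all finitely generated $\La(G)$-modules. We call $G$ \emph{stable} if every finitely generated essential extension of a pseudo-null $\La(G)$-module is pseudo-null.
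\end{definition}

Let $\aff$ be the non-abelian Lie algebra of dimension two over $\Qp$, and let $\heis$ be the Heisenberg algebra of dimension three. For $\kappa\in\Qp^\times$, the \emph{oscillator algebra} $\fo_\kappa$ has a basis $x,u,v,z$, with $z$ central and
\[ [x,u]=v,\qquad [x,v]=\kappa u,\qquad [u,v]=z. \]
It depends only on $\kappa$ modulo squares.

\begin{theorem}[Proposition \ref{splitstable}, Theorems \ref{list} and \ref{positive}]\label{main}
Let $G$ be a compact $p$-adic Lie group without elements of order $p$, with Lie algebra $\g$. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has the splitting property.
\item $G$ is stable.
\item $\g$ is abelian, or is isomorphic to $\aff$, to $\aff\times\Qp$, to $\heis$, or to $\fo_\kappa$ for a non-square $\kappa$.
\end{enumerate}
\end{theorem}

Thus the first half of the commutative theory fails for every non-abelian $\g$ of dimension at least five and for every non-solvable $\g$. In particular, it fails in the $\mathrm{GL}_2$-theory of elliptic curves without complex multiplication. It holds for the false Tate curve extension. The answer is not determined by $\g\otimes\overline{\mathbb Q}_p$, since it is negative for $\fo_1$.

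The negative answers come from essential extensions of a pseudo-null module by a module induced from a subgroup $\Ga\cong\Zp$. To see that such an extension is essential, one needs control over all submodules of the induced module. Our second result gives this control. We state a special case here, and refer to Section \ref{basic} for small lattices.

\begin{theorem}[Theorem \ref{mackey}]
Let $G=\exp\cL$ for a small Lie lattice $\cL$, let $x\in\cL\setminus p\cL$, and let $H$ be a closed subgroup containing $\Ga=\exp(\Zp x)$. Suppose that for each $g\notin H$ the elements $x$ and $\Ad(g)x$ generate a Lie algebra of dimension at least $c$. Then each non-zero submodule $T'$ of $\Zp[[G/\Ga]]$ lies in a submodule $T''$ such that $T''\cap\Zp[[H/\Ga]]\neq0$ and $(T''/T')[1/p]$ has grade at least $c$.
\end{theorem}

Several ideas in the proofs come from earlier work. Essential extensions which raise the dimension, and their effect on injective resolutions, were studied for Weyl algebras and enveloping algebras by Ajitabh, Smith and Zhang \cite{ASZ}. We cut submodules by locally constant functions as in Ardakov's theory of controller subgroups \cite{A}. We pass to completed enveloping algebras following Schneider--Teitelbaum \cite{ST} and Ardakov--Wadsley \cite{AW}. For quaternion groups, Fu \cite{F} has constructed simple Iwasawa modules of large dimension, and the simplicity statement in the first case of Proposition \ref{levi} is of the same kind. The splitting of torsion which is killed by a normal element, Lemma \ref{criterion}(1), belongs to the circle of ideas of \cite{Cham} and \cite[\S5]{CSS}.

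\section{Basic definitions and properties}\label{basic}

From now on $G$ has dimension $d$ and no element of order $p$. Modules are finitely generated left modules unless we say otherwise. The involution $g\mapsto g^{-1}$ exchanges left and right modules. We put $\grade M=\inf\{i\mid\Ext^i_\La(M,\La)\ne0\}$ and $\dim M=d+1-\grade M$. The module $tM$ is the largest submodule of positive grade. The sequence \eqref{tors} splits if and only if there is a submodule $M'$ such that $M'\cap tM$ and $M/(M'+tM)$ are pseudo-null. We then say that $M$ \emph{splits}.

A $\Zp$-lattice $\cL\subset\g$ is \emph{small} if $[\cL,\cL]\subset p^2\cL$. Then $\exp\cL$ is a uniform group. After multiplication by a large power of $p$, any lattice becomes small and defines an open subgroup of $G$. We use the following standard facts.

\begin{enumerate}[(F1)]
\item In a descending chain of submodules of $M\neq0$, only finitely many factors have dimension $\dim M$ \cite[4.5]{Le}. Hence $q(tM)$ has finite length. Also, if a regular normal element $w$ is injective on $M$, then $\dim M/wM<\dim M$.
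\item Induction from a closed subgroup and restriction to an open subgroup are exact and commute with the functors $\Ext^i(-,\La)$ \cite[Proposition 2.7]{V}. In particular, they preserve the grade.
\item If $G=\exp\cL$ with $\cL$ small, then the graded ring of $\La$ for its maximal ideal is a polynomial ring over $\Fp$, and $\dim M$ is the Krull dimension of $\gr M$ \cite[III, Theorem 2.5.2]{LVO}. So $\La$ is a domain, and $\dim M\le1$ implies that $M[1/p]$ is finite dimensional over $\Qp$.
\item If $G=A\rtimes\Zp$ is uniform and $M$ is finitely generated over $\La(A)$, then $\Ext^{i+1}_{\La(G)}(M,\La(G))\cong\Ext^i_{\La(A)}(M,\La(A))$ as $\Zp$-modules \cite[Theorem 3.1]{SV}.
\end{enumerate}

\begin{lemma}\label{open}
Let $G'$ be an open subgroup of $G$. If $G$ has the splitting property, then so does $G'$. Moreover, $G$ is stable if and only if $G'$ is stable.
\end{lemma}
\begin{proof}
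A $\La(G')$-module is a direct summand of the restriction of its induction, and summands of split modules split. This proves the first claim.

Let $G'$ be stable and let $L\subset E$ be essential over $\La(G)$, with $L$ pseudo-null. Take a $\La(G')$-submodule $E'$ which is maximal with $E'\cap L=0$. Then $L$ is essential in $E/E'$, so $E/E'$ is pseudo-null. Induction and coinduction agree, so we get a map $E\to\operatorname{Ind}(E/E')$. It is injective on $L$, hence injective, and $E$ is pseudo-null. For the converse, let $L\subset E$ be essential over $\La(G')$, and take a $\La(G)$-submodule $E'\subset\operatorname{Ind}E$ maximal with $E'\cap\operatorname{Ind}L=0$. Then $E$ embeds in the pseudo-null module $(\operatorname{Ind}E)/E'$.
\end{proof}

So stability depends only on $\g$, and we shall speak of stable Lie algebras.

\begin{proposition}\label{splitstable}
A group with the splitting property is stable. More precisely, let $\La$ be a domain and let $E$ be an essential extension of a pseudo-null module $L$. If the transpose $\Tr E$ splits, then $E$ is pseudo-null.
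\end{proposition}
\begin{proof}
By Lemma \ref{open} it suffices to prove the second statement. Note that a module of projective dimension at most one has no non-zero pseudo-null submodule, because $\Hom(N,\La)=\Ext^1(N,\La)=0$ for $N$ pseudo-null. This applies to the transpose of a torsion module.

The module $E$ is torsion, since a free submodule meets $L$ trivially. So $M=\Tr E$ has projective dimension at most one and $\Ext^1(M,\La)=E$. If $M$ splits, then it has a quotient $C$ such that $tM\to C$ has pseudo-null kernel and cokernel. The composite
\[ \Ext^1(C,\La)\to E\to\Ext^1(tM,\La) \]
is then injective. Now $\Ext^1(C,\La)$ is a submodule of $\Tr C$, so it has no non-zero pseudo-null submodule. Its image in $E$ meets $L$ trivially and is therefore zero. Thus $C$ and $tM$ are pseudo-null, which forces $tM=0$. So $M$ embeds in a free module $P$, and $E\cong\Ext^2(P/M,\La)$ is pseudo-null by the Auslander condition.
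\end{proof}

Let $\La$ be a domain, let $f$ be a non-zero non-unit, and put $T=\La/\La f$. Let $L$ be pseudo-null. We call a class in $\Ext^1_\La(T,L)=L/fL$ \emph{essential} if its restriction to every non-zero submodule of $T$ is non-zero. This means that $L$ is essential in the middle term of the extension. Hence the existence of an essential class shows that $\g$ is not stable.

\section{Submodules of induced modules}

In this section $G=\exp\cL$ with $\cL$ small. Put $G_m=\exp(p^m\cL)$ and $S=\operatorname{Sym}(\cL/p\cL)$. For a subspace $\fm\subset\g$, let $\bar\fm$ be the image of $\fm\cap\cL$ in $\cL/p\cL$, and let $\bar\fm^\perp\subset\operatorname{Spec}S$ be its zero locus. This has codimension $\dim\fm$. Note that $G$ acts trivially on $S$. We write $\langle y,y'\rangle$ for the Lie subalgebra generated by $y$ and $y'$.

For $n\geq1$ let $U_n$ be the $p$-adic completion of the enveloping algebra of $p^n\cL$, and put $\cU_n=U_n[1/p]$. We identify $U_n/pU_n$ with $S$ by $p^ny\mapsto\bar y$. A finitely generated $\cU_n$-module $X$ is a Banach space, with the norm given by any \emph{lattice} $X^\circ$, that is, a finitely generated $U_n$-submodule spanning $X$. The support $\Ch X\subset\operatorname{Spec}S$ of $X^\circ/pX^\circ$ does not depend on the lattice. In a short exact sequence, the support of the middle term is the union of the other two supports. The grade of $X$ is the codimension of $\Ch X$. For these facts see \cite[Chapter III]{LVO} and \cite[\S3]{AW}.

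The exponential series defines a ring homomorphism $\La(G_{n+2})\to U_n$. For a $\La$-module $M$ we put
\[ M_n=\cU_n\otimes_{\La(G_{n+2})}M. \]

Fix $x\in\cL\setminus p\cL$ and $\lambda\in p^2\Zp$. Let $\ga=\exp x$ and $\Ga=\ga^{\Zp}$, let $H\supset\Ga$ be a closed subgroup, and put
\[ T=\La/\La(\ga-e^\lambda)\ \supset\ T_H=\La(H)/\La(H)(\ga-e^\lambda). \]
The goal of this section is the following theorem.

\begin{theorem}\label{mackey}
Every non-zero submodule $T'\subset T$ is contained in a submodule $T''$ such that $T''\cap T_H\ne0$ and, for all large $n$,
\[ \Ch\,(T''/T')_n\subset\bigcup_{g\in G\setminus H}\overline{\langle x,\Ad(g)x\rangle}^{\,\perp}. \]
If $\dim\langle x,\Ad(g)x\rangle\ge c$ for all $g\notin H$, then $\Ext^i_\La(T''/T',\La)[1/p]=0$ for $i<c$.
\end{theorem}

The first lemma is essentially in \cite{ST} and \cite[\S10]{AW}. We give the argument for our normalization, which includes $p=2$.

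\begin{lemma}\label{flat}
The ring $\cU_n$ is flat over $\La(G_{n+2})$. If $M[1/p]\ne0$, then $M_n\ne0$ for all large $n$. If $\Ch M_n$ has codimension at least $c$ for all large $n$, then $\Ext^i_\La(M,\La)[1/p]=0$ for $i<c$.
\end{lemma}
\begin{proof}
Filter $\cU_n$ by the powers of $p$, so that $\gr\cU_n=S[\pi^{\pm1}]$. For a basis $y_1,\dots,y_d$ of $\cL$, the element $b_i=\exp(p^{n+2}y_i)-1$ has symbol $\pi^2\bar y_i$. The elements of $\La(G_{n+2})$ are the ordered power series in the $b_i$. So the induced filtration defines the compact topology, and
\begin{equation}\label{gr}
\gr\La(G_{n+2})=\Fp[\pi,\pi^2\bar y_1,\dots,\pi^2\bar y_d].
\end{equation}
Thus $\gr\cU_n$ is a localization of this ring, and flatness follows from \cite[Proposition 1.2]{ST}.

If $M[1/p]\neq0$, then the continuous dual $\Hom(M,\Qp)$ is a non-zero admissible Banach representation of $G$. By \cite[Theorem 7.1]{ST} it contains a non-zero locally analytic vector $\phi$, say analytic on $G_k$. The Lie algebra acts by bounded operators on the Banach space of $G_k$-analytic vectors. For large $n$ this space is therefore a right $\cU_n$-module, compatibly with the action of $\La(G_{n+2})$. Then $u\otimes m\mapsto(\phi u)(m)$ is a non-zero linear form on $M_n$.

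The last claim follows by applying this to the right modules $\Ext^i_\La(M,\La)$, whose base change is $\Ext^i_{\cU_n}(M_n,\cU_n)$ by flatness and (F2).
\end{proof}

We say that $y\in\cL$ is \emph{power-bounded} on a $\cU_n$-module $X$ if the operator norms of the powers $y^k$ are bounded. This property passes to subquotients. It holds on $\cU_n/\cU_n(y-\lambda)$, because $y$ acts there as $\ad y+\lambda$ and so preserves the image of $U_n$.

\begin{lemma}\label{two}
Let $Y\subset\cL\times\cL$ be compact. For all large $n$ the following holds. If $(y,y')\in Y$ and both $y$ and $y'$ are power-bounded on a finitely generated $\cU_n$-module $X$, then $\Ch X\subset\overline{\langle y_0,y_0'\rangle}^{\,\perp}$ for some $(y_0,y_0')\in Y$.
\end{lemma}
\begin{proof}
By compactness it suffices to treat the pairs $(y,y')$ close to a fixed $(y_0,y_0')$. Let $\fm=\langle y_0,y_0'\rangle$. Apply all words in the operators $e^{p^2\ad y_0}$ and $e^{p^2\ad y_0'}$ to $y_0$ and $y_0'$. The span of the resulting elements is stable under the logarithms of these operators, so it is $\fm$. Choose a basis $w_1,\dots,w_m$ of $\fm$ among these elements. Write a basis of $\fm\cap\cL$ as $v_j=p^{-e}\sum_ic_{ij}w_i$, with $c_{ij}\in\Zp$. The same words and coefficients, applied to a nearby pair $(y,y')$, give elements $w_i'\in\cL$ and $v_j'\in v_j+p\cL$.

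Since $y$ is power-bounded, $e^{p^2y}$ is a bounded invertible operator on $X$. Conjugation by it sends $w\in\cL$ to $e^{p^2\ad y}w$. The same holds for $y'$. Hence all $w_i'$ are power-bounded on $X$.

Give the letters $w_i'$ weight one, and give every iterated commutator weight two. Replacing two adjacent letters by their commutator does not increase the total weight. So by reordering, $(p^ev_j')^k$ is a $\Zp$-linear combination of products
\[ (w_1')^{a_1}\cdots(w_m')^{a_m}z_1\cdots z_l\qquad\text{with }z_i\in\cL\text{ and }2l\le k. \]
Each $z_i$ has norm at most $p^n$ on $X$. It follows that $\|(p^nv_j')^k\|\le Cp^{(e-n/2)k}$, with $C$ independent of $k$. If $n>2e$, then $\bar v_j$ is nilpotent on $X^\circ/pX^\circ$ for each $j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mackey}]
Let $\Omega\subset G$ be compact and open with $\Omega H=\Omega$. Restriction of measures to $\Omega$ is right $\La(H)$-linear, so it defines an idempotent operator $1_\Omega$ on $T$. We have $g1_\Omega g^{-1}=1_{g\Omega}$. Put
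\[ T^{(m)}=\bigoplus_{\Omega\in G_m\backslash G/H}1_\Omega T'. \]
These form an increasing chain of $\La$-submodules containing $T'$. Fix $m$ from which the chain is constant, and put $T''=T^{(m)}$. Then $T''$ is closed and stable under all $1_\Omega$.

A continuous section of $G\to G/H$ identifies $T$ with the $T_H$-valued measures on $G/H$. Take $0\ne\mu\in T''$. There are an open subgroup $O\subset T_H$ and a set $\Omega$ with $\mu(\Omega)\notin O$. By subdividing, we find nested sets $\Omega_k$ shrinking to a point of $G/H$ with $\mu(\Omega_k)\notin O$. Since $T_H$ is compact, a subsequence of the $\mu(\Omega_k)$ converges to some $r\ne0$. Along it, $1_{\Omega_k}\mu$ converges to $gr$ for some $g\in G$. Thus $r\in T''\cap T_H$.

As a $\La(G_m)$-module, $T''/T'$ is a quotient of the direct sum of the modules
\[ Q_\Omega=1_\Omega T'/(T'\cap1_\Omega T)\ \cong\ 1_{G\setminus\Omega}T'/(T'\cap1_{G\setminus\Omega}T),\qquad \Omega\in G_m\backslash G/H. \]
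The isomorphism is Goursat's lemma. For $n\ge m$, the decomposition into double cosets gives
\begin{equation}\label{dec}
(1_\Omega T)_n=\bigoplus_{g\in G_{n+2}\backslash\Omega/\Ga}\cU_n/\cU_n(\Ad(g)x-\lambda),
\end{equation}
and similarly for $G\setminus\Omega$. Here we use that $\exp(p^{n+2}y)-e^{p^{n+2}\lambda}$ is a unit of $\cU_n$ times $y-\lambda$. So $(Q_\Omega)_n$ has a finite filtration in which each factor is a subquotient of one summand for $\Omega$ and also of one summand for $G\setminus\Omega$. On such a factor $\Ad(g)x$ and $\Ad(g')x$ are power-bounded, for some $g\in\Omega$ and $g'\notin\Omega$. These pairs form a compact set, so Lemma \ref{two} applies. As $g^{-1}g'\notin H$ and $G$ acts trivially on $S$, we obtain the asserted inclusion. The last statement follows from Lemma \ref{flat}.
\end{proof}

\section{Essential extensions of pseudo-null modules}

We give three constructions of essential classes. In the next section we shall see that they cover all Lie algebras outside the list in Theorem \ref{main}.

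\subsection{Transversal subalgebras}

\begin{proposition}\label{plane}
Let $\fk\subset\g$ be a subalgebra of dimension two, let $x\notin\fk$, and put $W=\Qp x\oplus\fk$. If no subalgebra $\fm$ satisfies $\Qp x\subsetneq\fm\subset W$, then $\g$ is not stable.
\end{proposition}
\begin{proof}
\emph{Step 1: the lattice.} Let $k_1,k_2$ be a basis of $\fk$ and let $C$ be a lattice in a complement of $W$. Consider $\cL=\Zp x\oplus\Zp k_1\oplus\Zp k_2\oplus p^jC$. We claim that for large $j$,
\begin{equation}\label{trans}
\bar\fm\not\subset\bar W\quad\text{for every subalgebra }\fm\supsetneq\Qp x.
\end{equation}
Indeed, a counterexample has a basis $w_i+p^{j+1}c_i$, where $c_i\in C$ and the $w_i\in W\cap\cL$ are independent modulo $p$. If there were counterexamples for infinitely many $j$, a subsequence would converge to a subalgebra excluded by the hypothesis. Fix $j$, and rescale $\cL$, $x$ and the $k_i$ so that $\cL$ is small. We take $G=\exp\cL$ and $T=\La/\La(\ga-1)$. Let $\fp\subset S$ be the prime ideal generated by $\bar W$.

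\emph{Step 2: if $0\ne T'\subset T$, then $\fp\notin\Ch\,(T/T')_n$ for large $n$.} Let $\fh$ be the normalizer of $\Qp x$ and let $H=\exp(\fh\cap\cL)$. For $g\notin H$ we have $\Ad(g)x\notin\Qp x$. So Theorem \ref{mackey} and \eqref{trans} give $\fp\notin\Ch\,(T''/T')_n$.

It remains to treat $T/T''$. Let $x,y_1,\dots,y_e$ be a basis of $\fh\cap\cL$. Every plane between $\Qp x$ and $\fh$ is a subalgebra, so the $\bar y_i$ are independent modulo $\bar W$ by \eqref{trans}. The non-zero left ideal $T''\cap T_H$ of the domain $T_H=\La(H/\Ga)$ has full rank over the Iwasawa algebra of any open subgroup of $H/\Ga$, and so it meets that subring. Hence the generator of $T/T''$ is killed by a non-zero power series in the elements $\exp(p^{n+2}y_i)-1$. By \eqref{gr}, this series is a power of $p$ times an element $s\in U_n$ whose reduction $\bar s$ is a non-zero polynomial in the $\bar y_i$. Thus $\bar s\notin\fp$. The module $(T/T'')_n$ is generated by elements killed by $G$-conjugates of $s$, and these all reduce to $\bar s$. So $\fp\notin\Ch\,(T/T'')_n$.

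\emph{Step 3: the class.} Let $K=\exp(\fk\cap\cL)$ and $L=\Zp[[G/K]]$, with its canonical generator $l$. This module has grade two. We show that the class of $l$ in $L/(\ga-1)L$ is essential. If it vanishes on $T'\neq0$, then it comes from an extension $0\to L\to E\to N\to0$ with $N=T/T'$. So there is $u\in E$ with $(\ga-1)u=l$, and then
\[ (\ga^{p^{n+2}}-1)u=\sum_{0\le i<p^{n+2}}\ga^il. \]
The module $L_n$ is a direct sum indexed by $G_{n+2}\backslash G/K$. The summand of the trivial double coset is $X=\cU_n/\cU_n\fk$. Since $\bar x\notin\bar\fk$, the terms with $i\ne0$ lie in other summands. Pushing out along the projection $L_n\to X$, we get an exact sequence $0\to X\to F\to N_n\to0$ and an element $u'\in F$ with $fu'=l$, where $f=p^nx$.

Let $X^\circ=U_nl$, so that $X^\circ/pX^\circ=S/(\bar\fk)$. Choose a lattice $F^\circ$ containing $u'$, and an integer $c\ge0$ with $p^c(X\cap F^\circ)\subset X^\circ$. By Step 2, for large $n$ there is $s\in U_n$ with $\bar s\notin\fp$ and $sF^\circ\subset(X\cap F^\circ)+pF^\circ$. Put $z=s^{p^{c+1}}$. Then $zu'\in v+p^{c+1}F^\circ$ for some $v\in X\cap F^\circ$. Since $U_n$ is commutative modulo $p$, the element $z$ is central modulo $p^{c+1}$. Therefore
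\[ zl-fv\in X\cap p^{c+1}F^\circ\subset pX^\circ. \]
In particular $fv\in X^\circ$. As $\bar x$ is not a zero divisor on $S/(\bar\fk)$, this gives $v\in X^\circ$. Hence $\bar z\in(\bar x,\bar\fk)=\fp$, a contradiction.
\end{proof}

\begin{corollary}\label{ideal}
Let $\fb$ be an ideal of $\g$ and let $x\notin\fb$. Suppose that $\fb$ has a subalgebra $\fk$ of dimension two which contains no non-zero $\ad x$-stable subspace. Then $\g$ is not stable.
\end{corollary}
\begin{proof}
For $\fm$ as in Proposition \ref{plane}, the space $\fm\cap\fk=\fm\cap\fb$ would be non-zero and $\ad x$-stable.
\end{proof}

\subsection{Semidirect products}

Let $\fa\subset\g$ be a subalgebra normalized by $x\notin\fa$, and put $\delta=\ad x|_\fa$. Choose a lattice $\cL_\fa\subset\fa$, and multiply $x$ and $\cL_\fa$ by a power of $p$ which makes $\Zp x\oplus\cL_\fa$ small. Let $A=\exp\cL_\fa$, and let $\sigma$ be conjugation by $\ga=\exp x$. We call a left ideal $J\subset\La(A)$ \emph{wandering} if $\La(A)/J$ is pseudo-null and $\bigcap_{i\in\mathbb Z}\sigma^i(J)=0$. We call the pair $(\fa,x)$ wandering if, for some $\cL_\fa$, such a left ideal exists after each of these rescalings.

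\begin{proposition}\label{semi}
If $(\fa,x)$ is wandering and $x\notin\fa+[\g,\g]$, then $\g$ is not stable.
\end{proposition}
\begin{proof}
Choose a hyperplane $\g_1\supset\fa+[\g,\g]$ not containing $x$, and a lattice $\cL_1\subset\g_1$ with $\cL_1\cap\fa=\cL_\fa$. After rescaling we may take $G=P\rtimes\Ga$ with $P=\exp\cL_1$. Let $J$ be wandering and put $J_1=\La(P)J$. As a right $\La(A)$-module, $\La(P)$ is a product of copies of $\La(A)$, and $\sigma^i(J_1)$ is the product of the copies of $\sigma^i(J)$. So $\bigcap\sigma^i(J_1)=0$.

Put $L_1=\La(P)/J_1$ and $L=\La/\La J=\La(\Ga)\widehat\otimes L_1$, with generator $l$. Let $E$ be the extension of $T=\La/\La(\ga-1)$ by $L$ given by $l$. It is generated by an element $u$ with $(\ga-1)u=l$. Since $T\cong\La(P)$, we have $E=L\oplus\La(P)u$ over $\La(P)$.

Let $E'$ be a submodule with $E'\cap L=0$. Its image $I\subset\La(P)$ is a $\sigma$-stable left ideal, so it suffices to prove $I\subset J_1$. Let $au+l'\in E'$ with $a\in I$ and $l'\in L$. Let $\mathfrak M$ be the maximal ideal of $\La(P)$, and fix $k$. The module $E'/\mathfrak M^kE'$ is finite. So for a large power $N$ of $p$ we have $(\ga^N-1)E'\subset\mathfrak M^kE$ and $\sigma^N(a)\equiv a$ modulo $\mathfrak M^k$. The $L$-component of $(\ga^N-1)(au+l')$ then shows that $a\sum_{i<N}\ga^il$ vanishes in
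\[ L/(\mathfrak M^kL+(\ga^N-1)L)=\bigoplus_{0\le i<N}\ga^i\otimes L_1/\mathfrak M^kL_1. \]
The component $i=0$ gives $a\in J_1+\mathfrak M^k$. As $k$ is arbitrary, $a\in J_1$.
\end{proof}

We need a version of Osgood's classical example. Choose $g_i\in t^i+t^{i+1}\Zp[[t]]$ for $i=2,3$, with reductions algebraically independent over $\Fp$. This is possible since $\Fp[[t]]$ is uncountable. Then the map
\begin{equation}\label{osgood}
\Zp[[t_2,t_3]]\to\Zp[[t]],\qquad t_i\mapsto pg_i,
\end{equation}
is injective, as one sees from the form of lowest degree in $p,t_2,t_3$.

\begin{lemma}\label{wander}
The pair $(\fa,x)$ is wandering in each of the following cases.
\begin{enumerate}[(1)]
\item $\fa$ is abelian of dimension two and $\delta$ is invertible.
\item $\fa$ is abelian of dimension three and $\delta$ has rank one.
\item $\fa=V\oplus\fz$, where $V\neq0$ and $\fz$ are $\delta$-stable, $\fz$ is central in $\fa$, and $\delta$ has no eigenvector in $V$. Moreover, any two independent vectors of $V$ have their bracket in $\fz\setminus\{0\}$, and either $\dim\fz\ge2$ or $\delta(\fz)\ne0$.
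\end{enumerate}
\end{lemma}
\begin{proof}
In each case we define $J$ and show that $I=\bigcap\sigma^i(J)$ is zero.

(1) Let $\mathcal O$ be the ring of integers of a quadratic extension of $\Qp$. Choose an injective character $\chi\colon A\to1+p^2\mathcal O$, and let $J$ be the kernel of the induced map $\La(A)\to\mathcal O$. Then $I$ is the kernel of the homomorphism $F\mapsto F(\chi\sigma^s)$ to the ring $\mathcal O\langle s\rangle$ of restricted power series. So $I$ is prime and $p\notin I$. Suppose that $I\neq0$. Since the orbit of $\chi$ is infinite, $I=(F)$ with $F$ irreducible.

Let $X$ be the $\sigma$-stable set of $\overline{\mathbb Q}_p$-valued characters at which $F$ vanishes. For $\phi\in\Hom(A,\Zp)$ let $D_\phi$ be the derivation with $D_\phi(a)=\phi(a)a$ for $a\in A$. Let $a_1,a_2$ be a basis of $A$, with dual basis $a_1^*,a_2^*$, and put $F_i=D_{a_i^*\delta}F$. Differentiating $F(\psi\sigma^s)=0$ gives
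\[ F_1(\psi)\log\psi(a_1)+F_2(\psi)\log\psi(a_2)=0\qquad(\psi\in X). \]
Not all $D_\phi F$ lie in $(F)$, since otherwise all derivatives of $F$ would vanish at $\chi$. As $\delta$ is invertible, $F_2\notin(F)$ for $a_1$ outside at most one line. Avoiding finitely many more lines, we also arrange $F\notin(p,a_1-1)$. By Weierstrass preparation, every root of unity of $p$-power order is then $\psi(a_1)$ for some $\psi\in X$. Since $F_2$ has only finitely many zeros on $X$, almost all these $\psi$ have finite order.

By Monsky \cite[Theorem 2.6]{M}, the zeros of finite order of a non-zero element of $\La(A)$ form a finite union of cosets of annihilators of non-zero direct summands of $A$. So there is $a\ne1$ in $A$ with $\psi(a)=1$ for infinitely many $\psi\in X$. Then $F$ divides $a-1$ and $\chi(a)=1$, a contradiction.

(2) Take a basis of $\fa$ whose last two vectors span $\ker\delta$, and write $\La(A)=\Zp[[t_1,t_2,t_3]]$ accordingly. Let $J$ be the kernel of $\theta\colon\La(A)\to\Zp[[t]]$, where $\theta(t_1)=t$ and $\theta(t_i)=pg_i$ for $i=2,3$. In $\Qp[[t_1,t_2,t_3]]$ we have
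\[ \log\sigma=\ell\cdot(1+t_1)\,\partial_1, \]
where $\partial_1=\partial/\partial t_1$ and $\ell$ is a non-zero linear form in the $\log(1+t_i)$. Modulo any power of $(t_1,t_2,t_3)$, the operator $\log\sigma$ is a polynomial in $\sigma$. Hence $\theta\sigma^i(\ell\,\partial_1F)=0$ for all $F\in I$ and all $i$. The series $\theta(\log(1+t_j))$ have orders $1,2,3$, so $\theta\sigma^i(\ell)\ne0$. Thus $\partial_1I\subset I$. For $F\in I$, all $s$-derivatives of $F(s,pg_2(t),pg_3(t))$ now vanish along $s=t$. So this series is zero, and $F=0$ by \eqref{osgood}.

(3) Take a lattice compatible with $V\oplus\fz$. Let $Z\subset A$ be the subgroup given by $\fz$, and let $b$ be the exponential of a primitive vector in $V$. If $\dim\fz\ge2$, let $t_2,t_3$ be two of the variables of $\La(Z)$, and let $J$ be generated by the two elements $t_i-pg_i(b-1)$. Otherwise let $z$ generate $Z$, and let $J$ be generated by $b-1$ and $z-1-p^2$. In both cases $L_1=\La(A)/J$ is induced from the abelian group $b^{\Zp}\times Z$. It is $p$-torsion-free, has grade two, and has a Koszul resolution of length two. Moreover, $J\cap\La(Z)$ contains no non-zero $\sigma$-stable ideal. In the first case it is zero by \eqref{osgood}. In the second case it is the ideal of a character with infinite orbit.

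Suppose that $I\neq0$. We apply Theorem \ref{mackey} to the group $A\rtimes\Ga$, with $H=Z\rtimes\Ga$, $\lambda=0$ and $T'=I\subset T=\La(A)$. For $g\notin H$ we have $\Ad(g)x\in x+v+\fz$ with $0\ne v\in V$. So $\langle x,\Ad(g)x\rangle$ contains $x$, lifts of $v$ and $\delta v$, and $[v,\delta v]\neq0$. Its dimension is thus at least four. By (F4),
\[ \Ext^i_{\La(A)}(T''/I,\La(A))[1/p]=0\qquad\text{for }i\le2. \]
The Koszul resolution then gives $\Hom_{\La(A)}(T''/I,L_1)=0$, so $T''\subset J$. But $T''\cap\La(Z)$ is a non-zero $\sigma$-stable ideal, a contradiction.
\end{proof}

\subsection{Levi subalgebras of dimension three}

Let $\fs$ be a simple Lie algebra of dimension three over $\Qp$. It is the space of elements of trace zero in $M_2(\Qp)$ or in the quaternion division algebra $D$. Call $y\in\fs$ \emph{elliptic} if $y^2\in\Qp$ is not a square. The elliptic elements form a non-empty open set. Such an element lies in no subalgebra of dimension two, and it has no eigenvalue in $\Qp^\times$ on a finite dimensional $\fs$-module.

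\begin{proposition}\label{levi}
Let $\g=\fs\oplus V\oplus\fz$, where $\fz$ is central and $V$ is an $\fs$-submodule in which no non-zero element of $\fs$ has an eigenvector. Assume that any two independent vectors of $V$ have their bracket in $\fz\setminus\{0\}$. Then $\g$ is not stable.
\end{proposition}

We allow $V=0$, so this includes $\mathfrak{sl}_2$ and $\mathfrak{gl}_2$. We first need a pseudo-null module of infinite $\Zp$-rank. In the case of $D$ there is no subgroup of dimension two from which to induce. Such modules occur in the $p$-adic Jacquet--Langlands correspondence, see \cite{DPS}. The following construction works for every $p$.

\begin{lemma}\label{lt}
There is an elliptic $x_0\in\fs$ with the following property. Let $G'$ be a sufficiently small group defined by a small lattice in $\fs$, and let $\Ga_0\subset G'$ be the subgroup given by $\Qp x_0$. Then there is a pseudo-null $\La(G')$-module $L_0$ which is finitely generated of positive rank over $\La(\Ga_0)$, and such that $L_0[1/p]$ has projective dimension at most two.
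\end{lemma}
\begin{proof}
We first find a $\La(G')$-module which is finitely generated of positive rank over $\La(\Ga_0)$. For $\mathfrak{sl}_2$ we take any elliptic $x_0$ and the module $\Zp[[\mathbb P^1(\Qp)]]$. Indeed, $\Ga_0$ acts freely on $\mathbb P^1(\Qp)$ with finitely many orbits.

For $D$ we take $x_0$ in the unramified subfield $\mathbb Q_{p^2}$. Consider the Lubin--Tate group of $\mathbb Q_{p^2}$ for the uniformizer $p$. Its reduction over $\mathbb F_{p^2}$ has endomorphism ring $\mathcal O_D$. So $\mathcal O_D^\times$ acts by substitution on the abelian pro-$p$ group $Y=1+t\,\mathbb F_{p^2}[[t]]$. The field of norms \cite{W2} identifies $Y$, as a $\mathbb Z_{p^2}^\times$-module, with the inverse limit of the principal units in the Lubin--Tate tower. This limit is finitely generated of positive rank over the Iwasawa algebra of any torsion-free open subgroup of $\mathbb Z_{p^2}^\times$ \cite{W1}. We apply this to $\Ga_0\times(1+p^2\Zp)$. The coinvariants of $Y$ under the central subgroup $1+p^2\Zp$ then form a module of the desired kind.

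In both cases let $L_0$ be the quotient by the largest $\La(G')$-submodule which is $\La(\Ga_0)$-torsion. Its Hilbert--Samuel function grows at most quadratically, because $L_0$ is finitely generated over $\La(\Ga_0)$. So $\dim L_0\le2$ by (F3). It has no $p$-torsion and no non-zero submodule of finite $\Zp$-rank. Hence it is pure of grade two. By \cite[Proposition 3.5]{V}, the modules $\Ext^i(L_0,\La(G'))$ with $i\ge3$ have grade at least four, so they are finite. This bounds the projective dimension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{levi}]
Choose a small lattice $\cL$ compatible with the decomposition of $\g$, and scale $x_0$ to be primitive in it. Write $G=R\rtimes G'$, and let $Z\subset R$ be the subgroup given by $\fz$.

Suppose first that $\fz=0$, so that $\g=\fs$. In Theorem \ref{mackey} take $x=x_0$, $\lambda=p^2$ and $H=\Ga$. Then $T_H=\Zp$, and $\langle x,\Ad(g)x\rangle=\fs$ for $g\notin H$. For $T'\neq0$ and $n$ large, $(T/T')_n$ is therefore supported at the origin, and so it is finite dimensional. By \eqref{dec} it is generated by vectors on which elliptic elements act by $\lambda$. Hence it is zero, and $(T/T')[1/p]=0$ by Lemma \ref{flat}. It follows that every class of infinite order in $L_0/(\ga-e^\lambda)L_0$ is essential. Such classes exist, since $L_0$ has positive rank over $\La(\Ga)$.

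Now let $\fz\ne0$. Take $x=x_0+z_0$ with $0\ne z_0\in\fz\cap\cL$, and take $\lambda=0$ and $H=\Ga_0\times Z=\Ga\times Z$. We claim that $\fm=\langle x,\Ad(g)x\rangle$ has dimension at least four for $g\notin H$. If $g\in R\Ga_0$, this follows as in Lemma \ref{wander}(3). Otherwise $\fm$ maps onto $\fs$. If it had dimension three, then Malcev's conjugacy theorem would give $x_0+z_0=e^{\ad w}x_0$ for some $w\in V\oplus\fz$. Comparing components in $V$ gives $w\in\fz$, and then $z_0=0$. This proves the claim.

Put $L=\La\otimes_{\La(G')}L_0=\La(R)\widehat\otimes L_0$. The map $R\to Z$ given by $\exp(v)z\mapsto z$ for $v\in V\cap\cL$ induces a surjection of $\La(H)$-modules $L\to\La(Z)\widehat\otimes L_0$. The target is finitely generated of positive rank over $\La(H)$, so its $\Ga$-coinvariants have positive rank over $\La(Z)$. Hence there is $\xi\in L/(\ga-1)L$ whose annihilator in $\La(Z)$ is zero.

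Suppose that $\xi$ vanishes on $T'\ne0$. By Theorem \ref{mackey} we have $\Ext^i_\La(T''/T',\La)[1/p]=0$ for $i\le3$. As $L[1/p]$ has projective dimension at most two, $\Ext^1_\La(T''/T',L)[1/p]=0$. So some $p^k\xi$ vanishes on $T''$. But $T''$ contains $rT$ for some non-zero $r\in T_H=\La(Z)$. Thus $p^kr\xi=0$, a contradiction.
\end{proof}

\section{Lie algebras of stable groups}

In this section we prove the implication (ii)$\Rightarrow$(iii) of Theorem \ref{main}.

\begin{theorem}\label{list}
A stable Lie algebra is abelian, or is isomorphic to $\aff$, to $\aff\times\Qp$, to $\heis$, or to $\fo_\kappa$ for a non-square $\kappa$.
\end{theorem}

\begin{lemma}\label{solv}
A stable Lie algebra is solvable.
\end{lemma}
\begin{proof}
Suppose that $\g$ is stable and has a Levi decomposition $\fs\ltimes\fr$ with $\fs\neq0$.

Assume that $\dim\fs>3$. Then a Cartan subalgebra of $\fs$ contains a plane $\fk$. Choose $x\in\fs$ whose components in all root spaces over $\overline{\mathbb Q}_p$ are non-zero. If $y\in\fk$ and $[y,x]\in\Qp x+\fk$, then all roots take the same value on $y$. Since roots come in opposite pairs, $y=0$. So Proposition \ref{plane} applies, a contradiction.

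Thus $\dim\fs=3$. We claim that an eigenvector $v\in\fr$ of a non-zero $y\in\fs$ spans an ideal of $\g$. If not, choose $x$ with $[x,v]\notin\Qp v$ whose image in $\fs$ is elliptic and not proportional to $y$. Put $\fk=\Qp y+\Qp v$. A subalgebra $\fm$ with $\Qp x\subsetneq\fm\subset\Qp x+\fk$ has image of dimension one in $\fs$. So $\fm=\Qp x+\Qp v$ and $[x,v]\in\fm\cap\fr=\Qp v$, which is false. Now Proposition \ref{plane} applies, and the claim follows.

Write $\fr=V\oplus\fz$, where $V=[\fs,\fr]$ and $\fz$ is the space of $\fs$-invariants. By the claim, no non-zero element of $\fs$ has an eigenvector in $V$. Also, every line in $\fz$ is an ideal, so $\g$ acts on $\fz$ by a character. This character vanishes on $\fz$ and on $\fs+V\subset[\g,\g]$. Thus $\fz$ is central. The $\fs$-module $V$ has no zero weight, so all its weights are odd. Then $[V,V]$ has only even weights, and lies in $\fz$.

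By Proposition \ref{levi}, $V$ must contain an abelian plane $\fk$. As $V\ne0$, the algebra $\fs$ has no non-zero nilpotent element. So it is not $\mathfrak{sl}_2$, and it has no non-trivial module of dimension two. Hence some $x\in\fs$ does not stabilize $\fk$. This contradicts Corollary \ref{ideal}.
\end{proof}

\begin{lemma}\label{abelian}
Let $\fa$ be a non-central abelian ideal of a stable Lie algebra $\g$. Then $\dim\fa\le2$, and every element of $\g$ acts on $\fa$ with rank at most one.
\end{lemma}
\begin{proof}
Suppose not. As $\g$ is solvable, $\fa+[\g,\g]\neq\g$. So there is $x\notin\fa+[\g,\g]$ such that $\delta=\ad x|_\fa$ is non-zero, and is invertible if $\dim\fa=2$. By Proposition \ref{semi} and Lemma \ref{wander}(1), $\delta$ is invertible on no stable plane. In particular $\dim\fa\geq3$.

If $v,\delta v,\delta^2v$ are independent for some $v$, then Corollary \ref{ideal} applies to the span of $v$ and $\delta v$. So the minimal polynomial of $\delta$ has degree at most two. Hence either $\delta^2=0$, or $\delta$ is diagonalizable of rank one. In both cases $\delta$ has rank one on some stable subspace of dimension three. This contradicts Proposition \ref{semi} and Lemma \ref{wander}(2).
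\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
Let $\g$ be stable and non-abelian. It is solvable by Lemma \ref{solv}. Let $\fa$ be a maximal abelian ideal.

\emph{Case 1: $\fa$ is its own centralizer.} If $\dim\fa=1$, then $\g\cong\aff$. Otherwise $\dim\fa=2$ by Lemma \ref{abelian}, and $\g/\fa$ is a space of singular $2\times2$ matrices. Its dimension is one or two. In dimension one we get $\heis$ or $\aff\times\Qp$.

Suppose that the dimension is two. Nilpotent $2\times2$ matrices contain no plane, so some $x$ acts on $\fa$ with trace one. The elements acting with trace zero form an ideal $\fn\cong\heis$. Let $z$ span its centre. The eigenvalues of $x$ on $\Qp z$, $\fa/\Qp z$ and $\fn/\fa$ are $(1,0,1)$ or $(0,1,-1)$. In the first case, the generalized eigenspace for $1$ is an abelian ideal which contradicts Lemma \ref{abelian}. In the second case, $\g$ has a basis $x,u,v,z$ with $z$ central, $[x,v]=v$, $[x,u]=-u$ and $[u,v]=z$. We have
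\[ [\alpha x+\beta v,u+v]=\alpha(v-u)-\beta z. \]
It follows that no subalgebra inside the span of $x,u,v$ strictly contains $\Qp(u+v)$. So Proposition \ref{plane} applies to $u+v$ and $\fk=\Qp x+\Qp v$, a contradiction.

\emph{Case 2: the centralizer of $\fa$ is larger.} Choose in it an ideal $\fb\supsetneq\fa$ with $\fb/\fa$ an irreducible $\g$-module. Then $\fb/\fa$ is abelian and $\fb$ is not, so $\dim\fb/\fa\ge2$. By Lie's theorem, $\fb+[\g,\g]$ acts trivially on $\fb/\fa$. Hence the image of $\g$ in the endomorphisms of $\fb/\fa$ generates a field, and a generic $x\in\g$ acts irreducibly. Such an $x$ lies outside $\fb+[\g,\g]$. If $\fa$ is not central, we also take $[x,\fa]\neq0$. By Lemma \ref{abelian} the eigenvalues of $x$ on $\fa$ lie in $\Qp$. Thus $\fb=V\oplus\fa$ with $V$ stable under $\ad x$.

An abelian plane in $V$ would be a proper subspace, and this is excluded by Corollary \ref{ideal}. So independent vectors of $V$ do not commute. By Proposition \ref{semi} and Lemma \ref{wander}(3), $\fa$ is central of dimension one. The bracket is then an alternating form on $V$ without isotropic planes, so $\dim V=2$ and $\fb\cong\heis$.

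Now $\g$ acts on $\fb/\fa$ by elements of trace zero in a quadratic field, and these form a line. A derivation of $\fb$ which is zero on $\fa$ and on $\fb/\fa$ is inner. Hence $\g=\Qp x+\fb+\mathfrak c$, where $\mathfrak c$ is the centralizer of $\fb$. If $\mathfrak c\ne\fa$, we find in $\mathfrak c$ a second ideal $V'\oplus\fa$ of the same kind, and we may take $x$ generic for both. For non-zero $v\in V$ and $v'\in V'$, the abelian plane $\Qp v+\Qp v'$ contradicts Corollary \ref{ideal}. So $\g=\Qp x\ltimes\fb$. Here $(\ad x)^2$ acts on $V$ by a non-square $\kappa$, and $\g\cong\fo_\kappa$.
\end{proof}

\section{The split torsion pair for the remaining groups}

We complete the proof of Theorem \ref{main} with the following result.

\begin{theorem}\label{positive}
If $\g$ is one of the Lie algebras in Theorem \ref{list}, then $G$ has the splitting property.
\end{theorem}

Call $w\in\La$ a \emph{normal prime} if $w\ne0$, $w\La=\La w$, and $\La/w\La$ is a domain. The splitting property says that $\Ext^1(X,Y)=0$ in the quotient category, for $X$ torsion-free and $Y$ torsion. By (F1) it suffices to check this for simple $Y$. So we only have to split the modules $M$ which have no non-zero pseudo-null submodule and for which $q(tM)$ is simple. For such $M$, a normal prime $w$ either kills $tM$ or is injective on it. Indeed, if its kernel is non-zero, then $w\cdot tM$ is pseudo-null.

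\begin{lemma}\label{criterion}
Let $G$ be a torsion-free pro-$p$ group.
\begin{enumerate}[(1)]
\item If a normal prime $w$ kills $tM$, then $M$ splits.
\item If every non-zero pseudo-null module has a non-zero element killed by a normal prime, then $G$ has the splitting property.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F=M/tM$.

(1) Lift a maximal $\La/w\La$-independent family in $F/wF$ to $M$. The coefficients of a relation between the images in $F$ are divisible by every power of $w$, so they vanish. Hence the lifts generate a submodule $F_0$ with $F_0\cap tM=0$. Put $C=M/(F_0+tM)$. Then $C/wC$ is torsion over $\La/w\La$, so each $C/w^kC$ is pseudo-null. Choose $k$ such that $w^k$ kills all $w$-power torsion in $M/F_0$. Then $M'=F_0+w^kM$ meets $tM$ trivially, and $M/(M'+tM)=C/w^kC$.

(2) By (1) and the reduction above, we may assume that all normal primes are injective on $tM$. The modules $\Ext^i(F,\La)$ with $i\ge1$ are pseudo-null, since $F$ embeds in a free module. By noetherian induction they are all killed by some product $w$ of normal primes. So $F[w^{-1}]$ is projective over $\La[w^{-1}]$. Hence the inclusion of $tM$ in $(tM)[w^{-1}]$ extends to $M$, with image in some $w^{-k}tM$. The kernel $M'$ of this extension meets $tM$ trivially. Moreover, $M/(M'+tM)$ embeds in $w^{-k}tM/tM$, which is pseudo-null by (F1).
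\end{proof}

For each non-abelian $\g$ in the list, take the group $G$ defined by a small lattice spanned by multiples of the standard basis. For $\aff$ and $\aff\times\Qp$, write the non-abelian factor as $\ga a\ga^{-1}=a^c$, with $c\in1+p^2\Zp$ of infinite order. For $\g\neq\aff$ let $Z=z^{\Zp}$ be the centre, and for $\g=\aff$ let $Z=1$. Let $\cP$ consist of the prime elements of $\La(Z)$ and, for $\aff$ and $\aff\times\Qp$, also of the elements $\Phi(a)$, where $\Phi$ is a cyclotomic polynomial of order $p^k$ with $k\geq0$.

All these are normal primes. For $w\in\La(Z)$, let $\mathcal O$ be the normalization of $\La(Z)/(w)$, with residue field $\mathbb F$. Then $\La/w\La$ embeds in the complete flat $\mathcal O$-algebra $\La\otimes_{\La(Z)}\mathcal O$, whose reduction $\mathbb F[[G/Z]]$ is a domain. The case $w=a-1$ is clear. For the other $\Phi(a)$, the element $a-1$ is normal, regular and topologically nilpotent modulo $\Phi(a)$, and the quotient by it is the domain $\La/(p,a-1)$.

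\begin{proposition}\label{bernstein}
For these groups, every non-zero pseudo-null module $N$ has a non-zero element killed by an element of $\cP$.
\end{proposition}
\begin{proof}
Suppose that all elements of $\cP$ are injective on $N$. Put $N'=N[1/p]$.

\emph{The case $\aff$.} Here $\dim N\le1$, so $N'$ is finite dimensional. The eigenvalues of $a$ on a finite dimensional module are permuted by the $c$-th power map, so they are roots of unity. Hence some $\Phi(a)$ is not injective, a contradiction.

\emph{A non-zero fibre.} In the other cases we first find a prime $w\neq p$ of $\La(Z)$ with $N'/wN'\ne0$. By Lemma \ref{flat}, some $N_n$ is non-zero, and so it has a simple quotient. The affinoid Quillen lemma \cite[Theorem D and \S8]{AW} says that central elements of $\cU_n$ act algebraically over $\Qp$ on simple modules. So some non-zero polynomial in $z^{p^{n+2}}$ is not surjective on $N_n$, and hence not on $N'$. One of its prime factors is the required $w$.

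\emph{The case $\aff\times\Qp$.} Here $\dim N\le2$. By (F1) and (F3), the quotient of $N'$ by any product of elements of $\cP$ is finite dimensional. Looking at the eigenvalues of $a$ on $N'/wN'$, we find $\Phi=\Phi(a)$ such that $X=N'/\Phi N'$ has dimension $e>0$. After replacing $\ga$ by a power, $c$ is congruent to $1$ modulo the order of $\Phi$. Then $\ga\Phi\ga^{-1}\equiv c\Phi$ modulo $\Phi^2$.

Multiplication by $\Phi^j$ identifies $X$ with $\Phi^jN'/\Phi^{j+1}N'$. It commutes with $z$ and multiplies the eigenvalues of $\ga$ by $c^j$. As $c$ has infinite order, each generalized eigenspace of $\ga$ on $N'/\Phi^jN'$ has dimension at most $e$. Let $P$ be the characteristic polynomial of $z$ on $X$. Since $z$ preserves these eigenspaces, $P(z)^e$ kills $N'/\Phi^jN'$ for all $j$. So the finite dimensional space $N'/P(z)^eN'$ has quotients of dimension $je$ for all $j$, a contradiction.

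\emph{The case $\heis$.} We set up notation for this case and the next. Let $M$ be $N/w^2N$ modulo its $p$-power torsion, and put
\[ B=\La(Z)[1/p]/(w^2)\cong K[\varepsilon]/(\varepsilon^2), \]
where $K$ is a finite extension of $\Qp$. As $w$ is injective on $N'$, the module $M[1/p]$ is non-zero and free over $B$. The element $\zeta=\log z\in B$ is non-zero, because the polynomials $z^{p^k}-1$ are separable.

For $\heis$ the space $M[1/p]$ is finite dimensional. The Lie algebra acts on it, and $\zeta$ is a commutator of two $B$-linear operators. Taking the trace over $B$ gives $\zeta=0$, a contradiction.

\emph{The case $\fo_\kappa$.} Write $G=A\rtimes\Ga$, where $A$ is the Heisenberg group, and let $I$ be the augmentation ideal of $\La(A)$. We have $\dim M/pM\le1$. We claim that $I$ is nilpotent on $M/pM$.

This module has a finite filtration whose factors $X$ are killed by $z-1$ and have only finite proper quotients. The claim is clear for finite $X$, so let $\dim X=1$. If $X/IX$ is infinite, then $IX=0$. Otherwise $X$ is finitely generated over $\Fp[[A/Z]]$. By (F4), its support is then a $\Ga$-stable curve in a formal torus of dimension two. We now use Chai's rigidity theorem \cite[Theorem 4.3]{Chai}. Suppose that a connected linear algebraic group over $\Qp$ acts by quasi-isogenies on a $p$-divisible formal group over $\overline{\mathbb F}_p$, with no trivial subquotient in the resulting representation. The theorem says that an irreducible reduced closed formal subscheme which is stable under an open subgroup is a $p$-divisible subgroup. In our case $\Ga$ is open in the norm one torus of $\Qp(\sqrt\kappa)$. So a component of the curve is a subtorus, and gives an $\ad x$-stable line in $\heis/\Qp z$. This is impossible because $\kappa$ is not a square. The claim follows.

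Consequently $M$ is finitely generated over $\La(\Ga)$, and an open subgroup of $A$ acts trivially on $M/p^2M$. Taking logarithms gives an action of $\heis$ on $M[1/p]$ by continuous $B$-linear operators. Extend scalars from $K$ so that $\sqrt\kappa\in K$. We obtain operators $y_+$ and $y_-$ with
\[ [y_+,y_-]=\zeta,\qquad \ga y_\pm\ga^{-1}=\alpha^{\pm1}y_\pm, \]
where $\alpha\in K$ is a principal unit of infinite order. Let $F$ be the field of fractions of $\mathcal O_K[[\ga-1]]$, and let $\tau$ be its automorphism $\ga\mapsto\alpha^{-1}\ga$. Then $y_\pm$ is $\tau^{\pm1}$-semilinear.

The localization of $M[1/p]$ at $F$ is free of finite rank $e$ over $F[\varepsilon]/(\varepsilon^2)$. If $e=0$, then $M[1/p]$ is finite dimensional and we conclude as for $\heis$. Let $e>0$. Semilinearity gives $\tr(y_+y_-)=\tau\tr(y_-y_+)$, so
\[ (\tau-1)\tr(y_-y_+)=e\zeta\ne0. \]
Taking a suitable coefficient, we find $\varphi\in F$ with $\tau\varphi=\varphi+1$. The finite set of poles of $\varphi$ in the open unit disc is $\tau$-stable, hence empty. So $\varphi$ is a bounded power series. On the other hand, $\varphi-\varphi(1)+\log\ga/\log\alpha$ vanishes at all powers of $\alpha$, and so it vanishes identically. This is a contradiction, since the logarithm is unbounded.
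\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By Lemma \ref{criterion}(2) and Proposition \ref{bernstein}, or by \cite{Bo} in the abelian case, some open subgroup $G'$ has the splitting property. Restriction and induction for an open subgroup induce exact biadjoint functors on the quotient categories. By the usual transfer argument, an extension class whose restriction vanishes is killed by the index.

Let $M$ have no non-zero pseudo-null submodule, and let $q(tM)$ be simple. If $p$ is injective on $tM$, then $[G:G']$ is invertible on $q(tM)$, and so $M$ splits. Otherwise $p$ kills $tM$. Let $P$ be a Sylow pro-$p$ subgroup of $G$. It is open and torsion-free, so $\Fp[[P]]$ is a domain \cite[Theorem C]{AB}. Thus $p$ is a normal prime of $\La(P)$, and $M$ splits over $\La(P)$ by Lemma \ref{criterion}(1). As $[G:P]$ is prime to $p$, it splits over $\La(G)$.
\end{proof}

\section{Further examples and counterexamples}

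By Proposition \ref{splitstable}, each essential class gives a non-split module of projective dimension one. We begin with an explicit one for a group of dimension three, which is the smallest possible dimension.

\begin{example}
Let $G=\Zp^2\rtimes\Zp$ have generators $a_1,a_2,\ga$, with $\ga a_i\ga^{-1}=a_i^{1+p^2}$. In Lemma \ref{wander}(1) take $\chi(a_1)=1+p^2$ and $\chi(a_2)=1+p^2\sqrt p$. The kernel $J$ is generated by
\[ f_1=a_1-1-p^2,\qquad f_2=(a_2-1)^2-p^5. \]
The essential extension in Proposition \ref{semi} is $\La/\La J(\ga-1)$. Hence its transpose, the right module
\[ M=\La^2\big/\big(f_1(\ga-1),\,f_2(\ga-1)\big)\La, \]
does not split. Its torsion submodule is isomorphic to $\La/(\ga-1)\La$.
\end{example}

\begin{example}
Let $p$ be odd, and let $G$ be the Galois group over $\mathbb Q$ of the field obtained by adjoining all $p$-power roots of $r\geq1$ distinct prime numbers. Then $\g=\Qp^r\rtimes\Qp$ with the scalar action. So $G$ has the splitting property if and only if $r=1$. Next let $p\ge5$, and let $G$ be the Galois group of the $p$-power division points of an elliptic curve over a number field. By Serre's open image theorem, $\g=\mathfrak{gl}_2$ unless the curve has complex multiplication, in which case $\g$ is abelian. So $G$ has the splitting property if and only if the curve has complex multiplication.
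\end{example}

\begin{example}
The splitting property is not preserved by products with $\Zp$, since it holds for $\heis$ and fails for $\heis\times\Qp$. It is not preserved by quotients either. For a non-square $\kappa$ it holds for $\fo_\kappa$, but fails for the quotient of $\fo_\kappa$ by its centre.
\end{example}

\end{document}
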